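\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\stack}{stack}
\DeclareMathOperator{\clear}{clear}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newcommand{\as}{\mathrm{as}}
\newcommand{\mass}[1]{\lvert #1\rvert}
\title{The stacking number of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The stacking and clearing numbers of Csern\'ak and Soukup measure how many
pebbles force a configuration to be reducible to one pile or to one pebble.
We determine both numbers for every connected graph on $n$ vertices, up to a
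factor $O(\log n)$, by an explicit estimator built from distances and
independent sets. It follows that the Almost Stacked Hypothesis holds for all
graphs up to this factor, and that both numbers are NP-hard to approximate
within $n^{1-\varepsilon}$. We also obtain exact values. Under a connectivity
condition satisfied by almost all graphs, both numbers equal $n+1$. For all
sufficiently large $k$, the cycle $C_{2k+1}$ has stacking number
$5\cdot2^{k-1}-3$, for which no formula had been conjectured, and clearing
number $3\cdot2^k-2$, which was known only under the hypothesis.
\end{abstract}
\maketitle

\section{Introduction}
In a pebbling move, two pebbles on a vertex are exchanged for one pebble on a
neighbour. Csern\'ak and Soukup~\cite{cs} defined $\stack(G)$ as the least
$t\ge2$ such that any $t$ pebbles on a connected graph $G$ can be reduced to
a single pile. For nonbipartite $G$ they defined $\clear(G)$ in the same way,
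with a single pebble as the goal. Fairfax-Ball~\cite{fb} proved their
conjectured formula for the stacking number of a tree. This paper treats
arbitrary graphs.

The central question is whether these numbers are governed by one large pile.
A configuration is \emph{almost stacked} if at most one vertex has more than
one pebble. Define $\stack_\as(G)$ and $\clear_\as(G)$ by testing only such
configurations. The Almost Stacked Hypothesis~\cite{cs,csash} asserts that
$\stack=\stack_\as$ and $\clear=\clear_\as$.

Let $G$ have $n$ vertices, and let $\alpha(U)$ be the independence number of
$G[U]$. Put
\begin{align}
 \beta(G)&=\max_{s\in V(G)}\ \max_{j\ge1}\
   2^j\,\alpha\bigl(\{v:\dist(s,v)\ge j\}\bigr),\label{eq:beta}\\
 \Gamma(G)&=\max_{s\in V(G)}\ \max_{I\text{ independent}}\
   \sum_{v\in I}2^{\dist(s,v)}.\label{eq:Gamma}
\end{align}

\begin{theorem}\label{thm:main}
For every connected graph $G$ on $n\ge2$ vertices,
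\[
 \frac{n+\beta(G)}3\le\stack_\as(G)\le\stack(G)\le n+200\,\Gamma(G)
 \le n+200(\log_2n+2)\,\beta(G).
\]
If $G$ is not bipartite, the same holds with $\clear$ in place of $\stack$.
In particular, the Almost Stacked Hypothesis is true up to a factor
$O(\log n)$.
\end{theorem}

The general bounds previously available are from~\cite{cs}. The upper bound
is $2n\,2^{\diam(G)}$. The lower bounds for $\stack(G)$ are $\pi(G)+1$, where
$\pi$ is the pebbling number, and $3\alpha(G)+1$ for $G\ne K_2$. Both the
upper and the lower bounds can be off by a factor of order $n$. The ratio
$\stack(G)/(n+\beta(G))$, by contrast, lies between a constant and
$O(\log n)$, and both extremes occur (Proposition~\ref{prop:sharp}).

A graph with $\clear(G)=n+1$, the least possible value, is called
\emph{perfectly pebblable} in~\cite{csash}, where a sufficient condition is
derived from the hypothesis. We prove an unconditional one.

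\begin{theorem}\label{thm:connected}
If a connected graph $G$ on $n\ge2$ vertices is $401\,\Gamma(G)$-connected,
then $\stack(G)=\clear(G)=n+1$. This applies to almost all graphs.
\end{theorem}

Odd cycles were a main case left open in~\cite{cs}. That paper offers no
conjecture for their stacking number, and the value of their clearing number
is obtained in~\cite{csash} only under the hypothesis.

\begin{theorem}\label{thm:cycles}
For all sufficiently large $k$,
\[
 \stack(C_{2k+1})=5\cdot2^{k-1}-3,\qquad \clear(C_{2k+1})=3\cdot2^k-2 .
\]
\end{theorem}

Three ideas give Theorem~\ref{thm:main}. A truncated distance weight produces
almost stacked obstructions. A few pebbles on and near an independent set of
maximum weight can sweep up every other pebble in the graph. Finally, weighting
each vertex by its median distance to the available pebbles makes those few
pebbles affordable from any starting configuration. For cycles we again use a
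median, together with the branch messages of~\cite{fb}.

The hypothesis is modelled on Sj\"ostrand's cover pebbling theorem~\cite{sj}.
That theorem needs a positive demand at every vertex, which is the origin of
the factor $n$ in the bound of~\cite{cs}. Our demands may vanish on most
vertices. Gathering pebbles on a dominating set goes back to Chan and
Godbole~\cite{cg}, and our path partition is the undirected case of the
Gallai--Milgram argument. Theorem~\ref{thm:connected} parallels the result
of~\cite{chkt} that high connectivity forces $\pi(G)=n$. The weight method and
the operations on paths are adapted from~\cite{cs,csash}.

\section{Configurations and the estimators}
Throughout, $G$ is finite, simple and connected, with $n\ge2$ vertices. A
configuration $C$ assigns a nonnegative integer to each vertex, and its
\emph{mass} $\mass C$ is the total. It is \emph{stackable} if moves can make
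its support a single vertex, and \emph{clearable} if they can make its mass
one. Clearable configurations are stackable.

Using $2^{\dist(u,v)}$ pebbles on $u$, we can add one pebble to $v$ without
disturbing any others. If $u$ has at least four pebbles and $v\sim u$, the
moves $u\to v$, $u\to v$, $v\to u$ \emph{discard} three pebbles from $u$ and
change nothing else. Hence a single pile of size not divisible by three is
clearable. We use the following result of~\cite[Section~2]{cs}.

\begin{theorem}[Two-pebble theorem]\label{thm:two}
A configuration with at least two pebbles on each vertex of a connected graph
can be stacked at any prescribed vertex. If the graph is not bipartite, the
configuration is clearable.
\end{theorem}

The two estimators satisfy
\begin{equation}\label{eq:compare}
 \Gamma(G)\le(\log_2n+2)\,\beta(G).
\end{equation}
To see this, fix $s$ and an independent set $I$, and let $D$ be the
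eccentricity of $s$, so that $2^D\le\beta(G)$. The vertices at distance at most
$D-\lceil\log_2n\rceil$ from $s$ contribute at most $2^D$
to~\eqref{eq:Gamma}. Each of the at most $\lceil\log_2n\rceil$ remaining
distances contributes at most $\beta(G)$.

\section{An almost stacked obstruction}

\begin{proposition}\label{prop:lower}
For every integer $t$ with $2\le t\le\max\{n,\beta(G)/2\}$, some almost
stacked configuration of mass $t$ is not stackable.
\end{proposition}
\begin{proof}
For $t\le n$, use $t$ isolated pebbles. Otherwise take $s$ and $j$
attaining~\eqref{eq:beta}, and put $b=2^{j-1}$. There is an independent set
$I$ of $\lceil t/(b+1)\rceil$ vertices, all at distance at least $j$ from $s$.
Place one pebble on each vertex of $I$ and $N=t-|I|$ pebbles on $s$. Then
$1\le N\le b|I|$.

Give weight $2b$ to the vertices of $I$, and weight
$\min\{2^{\dist(s,v)},b\}$ to every other vertex $v$. All neighbours of $I$
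have weight $b$. Adjacent weights differ by a factor of at most two, so no move
increases the total weight of the pebbles. A move from $I$ lowers it by $3b$.
Initially it is $N+2b|I|\le3b|I|$.

Suppose that a stack is reached. Its weight is positive, so some $x\in I$ never
makes a move. The stack is then at $x$, and every other vertex of $I$ has made
a move. The last move ends at $x$, so the stack has at least two pebbles. The
initial weight was therefore at least $3b(|I|-1)+4b$, a contradiction.
\end{proof}

\section{The upper bound}

\subsection{A demand which absorbs all other pebbles}
Call $q:V(G)\to(0,\infty)$ \emph{admissible} if $q(u)\le2q(v)$ whenever
$u\sim v$. Write $q(U)=\sum_{v\in U}q(v)$.

\begin{lemma}[Absorbing demand]\label{lem:absorb}
Let $q$ be admissible, and let $Q$ be the maximum of $q(I)$ over independent
sets $I$. There is a configuration $D$ with $\sum_vD(v)q(v)\le24Q$ such that
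every configuration $C\ge D$ is stackable, and is clearable if $G$ is not
bipartite.
\end{lemma}
\begin{proof}
Choose an independent set $I$ with $q(I)=Q$. It is dominating. Consequently the
graph on $I$ which joins vertices at distance at most three is connected. Take
a rooted spanning tree of this graph. For each nonroot $u$, add to $I$ the
interior of a shortest path in $G$ from $u$ to its parent; this interior has
weight at most $2q(u)+4q(u)$. If $G$ is not bipartite, also add a shortest odd
cycle. That cycle is induced, so it is a union of three independent sets and
has weight at most $3Q$.

The resulting set $W\supseteq I$ induces a connected graph, nonbipartite if $G$
is, and $q(W\setminus I)\le9Q$. Let $D$ be $6$ on $I$, $2$ on $W\setminus I$
and $0$ elsewhere. Its weight is at most $24Q$.

Let $C\ge D$. Make moves into $I$ until each vertex outside $W$ has at most one
pebble, and let $X$ be the set of occupied vertices outside $W$. Partition $X$
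into as few paths of $G[X]$ as possible, and choose one end of each path. The
set $J$ of chosen ends is independent, since an edge between two of them would
merge two paths.

For $J'\subseteq J$, the set $(I\setminus N(J'))\cup J'$ is independent. The
choice of $I$ gives $q(J')\le q(I\cap N(J'))$. By the max-flow min-cut theorem,
there are numbers $\phi(x,u)\ge0$, for adjacent $x\in J$ and $u\in I$, with
\[
 \sum_u\phi(x,u)=q(x),\qquad \sum_x\phi(x,u)\le q(u).
\]
As $q(x)\ge q(u)/2$ for adjacent vertices,
\[
 |J'|=\sum_{x\in J'}\sum_u\frac{\phi(x,u)}{q(x)}\le2\,|I\cap N(J')|.
\]
Hall's theorem now assigns to each $x\in J$ a neighbour in $I$, with no vertex
of $I$ used more than twice.

For each path, move from the assigned vertex to the chosen end, which then has
two pebbles. Move along the path one vertex at a time, and from its last vertex
into $I$. This empties the path. Each vertex of $I$ spends at most four pebbles
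in total. All pebbles now lie in $W$, with at least two on each vertex, and
Theorem~\ref{thm:two} applies to $G[W]$.
\end{proof}

\subsection{Median weights}

\begin{theorem}\label{thm:excess}
If $\mass C-|\supp(C)|\ge200\,\Gamma(G)$, then $C$ is stackable, and is
clearable if $G$ is not bipartite.
\end{theorem}
\begin{proof}
Write $\Gamma=\Gamma(G)$. Fix a maximal independent set $K$, and make as many
moves as possible from vertices outside $K$ into $K$. The number $M$ of pebbles
now on $K$ is at least $(\mass C-|\supp(C)|)/2\ge100\Gamma$. Call these pebbles
the \emph{reserve}.

Let $\rho(v)\ge0$ be the least integer such that at least half of the reserve
lies within distance $\rho(v)$ of $v$. Put $q(v)=2^{\rho(v)}$. Adjacent values
of $\rho$ differ by at most one, so $q$ is admissible. At least half of the
reserve lies at distance at least $\rho(v)$ from $v$. Hence, if $s_1,\dots,s_M$
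are the positions of the reserve pebbles, every independent set $I$ satisfies
\[
 q(I)\le\frac2M\sum_{i=1}^M\sum_{v\in I}2^{\dist(s_i,v)}\le2\Gamma .
\]
Lemma~\ref{lem:absorb} provides a demand $D$ with $\sum_vD(v)q(v)\le48\Gamma$.

We meet this demand one pebble at a time, keeping $q$ fixed and spending at
most $q(v)$ reserve pebbles for each pebble delivered to $v$. Suppose that the
next pebble is required at $v$. Let $K_v$ consist of the vertices of $K$ within
distance $\rho(v)$ of $v$. At least $M/2-48\Gamma>\Gamma$ unused reserve
pebbles lie on $K_v$. Since $K_v$ is independent,
\[
 \sum_{u\in K_v}2^{\dist(v,u)}\le\Gamma .
\]
Some $u\in K_v$ therefore has at least $2^{\dist(v,u)}$ unused reserve pebbles.
They deliver a pebble to $v$, and $2^{\dist(v,u)}\le q(v)$. The process ends
with a configuration which is at least $D$.
\end{proof}

\section{The stacking estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
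By Proposition~\ref{prop:lower}, both almost stacked thresholds exceed $n$ and
exceed $\beta(G)/2$. Theorem~\ref{thm:excess} applies to every configuration of
mass $n+200\,\Gamma(G)$. The last inequality is~\eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Write $\Gamma=\Gamma(G)$, and note that $\Gamma\ge\max\{2,\alpha(G)\}$. Since
$n>2\alpha(G)$, the graph is not bipartite. By Proposition~\ref{prop:lower}, it
suffices to clear every $C$ of mass $n+1$.

Let $e=\mass C-|\supp(C)|$ and let $z$ be the number of empty vertices, so
$z=e-1$. By Theorem~\ref{thm:excess} we may assume $e<200\Gamma$. At most
$z+e<400\Gamma$ vertices do not have exactly one pebble. Thus a vertex $u$ with
at least two pebbles has a neighbour $v$ with exactly one. The moves $u\to v$,
$v\to u$ lower $e$ by one and raise $z$ by one. Repeat this until $e=1$.

Now one vertex has two pebbles, the others have at most one, and fewer than
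$400\Gamma$ are empty. The support induces a $\Gamma$-connected graph of
independence number at most $\Gamma$. By the Chv\'atal--Erd\H os
theorem~\cite{ce}, a graph on at least three vertices is Hamiltonian if its
connectivity is at least its independence number. Moving once around a Hamilton
cycle of the support, starting from the vertex with two pebbles, leaves a single
pebble.

Almost all graphs have diameter two, independence number $O(\log n)$ and
connectivity $(1/2-o(1))n$. For them $\Gamma\le4\alpha(G)=O(\log n)$.
\end{proof}

\begin{proposition}\label{prop:sharp}
The ratio $\stack(G)/(n+\beta(G))$ is bounded on complete graphs, and has order
$\log n$ on an infinite family of trees.
\end{proposition}
\begin{proof}
Complete graphs have $\Gamma=2$. For the trees, take a path $v_0\dots v_{2h}$
and attach $2^{h-i}$ leaves to $v_{h+i}$ for $1\le i\le h$. Then $n=2^h+2h$.
The tree formula of~\cite{fb} gives
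\[
 \stack(G)\ge\sum_{\deg(v)>1}\deg(v)2^{\dist(v_0,v)}\ge h4^h .
\]
A leaf attached to $v_{h+i}$ has eccentricity $h+i+1$, and $v_p$ has
eccentricity at most $\max\{p,2h+1-p\}$. So at most $2^{2h+3-j}$ vertices have
eccentricity at least $j$. It follows that $\beta(G)\le8\cdot4^h$ and
$n+\beta(G)\le9\cdot4^h$.
\end{proof}

\begin{corollary}[Approximating the thresholds]\label{cor:hard}
For every $\varepsilon>0$, it is NP-hard to approximate $\stack(G)$ or
$\clear(G)$ within a factor $n^{1-\varepsilon}$. On perfect graphs, both can be
approximated within $O(\log n)$ in polynomial time.
\end{corollary}
\begin{proof}
Let $H$ be a graph on $m$ vertices with at least one edge, and put
$\ell=\lceil\log_2m\rceil$. Form $G$ by adding a vertex adjacent to all of $H$
and attaching to that vertex a path of length $\ell$. Then $G$ is not
bipartite, $n\le2m\le2^{\ell+1}$, and $\diam(G)=\ell+1$. The far end of the
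path shows that $\beta(G)\ge2^{\ell+1}\alpha(H)$. The path contributes at most
$2^{\ell+2}$ to any sum in~\eqref{eq:Gamma}, so
$\Gamma(G)\le3\cdot2^{\ell+1}\alpha(H)$.

By Theorem~\ref{thm:main}, both thresholds are $\Theta(2^\ell\alpha(H))$.
Zuckerman~\cite{zu} proved that approximating $\alpha(H)$ within
$m^{1-\delta}$ is NP-hard for every $\delta>0$, which gives the first
assertion. Independence numbers of perfect graphs are computable in polynomial
time~\cite{gls}, and hence so is $\beta$.
\end{proof}

\section{Odd cycles}
Put $A=2^k$. Given a \emph{centre} $t$ on $C_{2k+1}$, label the two \emph{arms}
$l_1,\dots,l_k$ and $r_1,\dots,r_k$, so that the index is the \emph{depth}, or
distance from $t$. The \emph{interior} of an arm consists of its vertices of
depth less than $k$. A move along $l_kr_k$ is a \emph{crossing}.

A pebble of depth $i$ has weight $2^i$. An outward move preserves the total
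weight, an inward move from depth $i$ lowers it by $3\cdot2^{i-1}$, and a
crossing lowers it by $A$. The \emph{class} of a configuration is the residue
$c$ modulo three for which its weight is congruent to $cA$. A crossing lowers
the class by one, and other moves preserve it. A stack of nonzero class is
clearable.

\subsection{Operations on an arm}
Consider a path $v_0v_1\dots$, and let $v_j$, with $j\ge1$, be its last occupied
vertex. The transfer function $F$ of~\cite{fb} satisfies $F(x)=2x-3$ for
$x\le1$ and $F(x)\ge0$ for $x\ge2$. Put
\[
 x_j=C(v_j),\qquad x_i=C(v_i)+F(x_{i+1})\quad(1\le i<j),\qquad
 \kappa=-F(x_1).
\]
For an empty arm put $\kappa=0$. We use two results from~\cite{fb}. If
$C(v_0)>\kappa$, the arm can be emptied, leaving $C(v_0)-\kappa$ pebbles on
$v_0$; we say that it is \emph{fetched}. If the pile on the centre exceeds the
sum of the costs $\kappa$ of its two arms, the configuration is stackable.

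Call the arm \emph{tight} if $x_i\le1$ for all $i$. This holds if each of
$v_1,\dots,v_j$ has at most one pebble.

\begin{lemma}[Fetching and pulling]\label{lem:arm}\leavevmode
\begin{enumerate}
\item A tight arm has $\kappa=3(2^j-1)-\sum_{i\ge1}2^iC(v_i)$, and $\kappa$ plus
its mass is at most $2^{j+1}-2$.
\item Any other occupied arm has $\kappa<3\cdot2^{j-1}$, and
$\kappa<3\cdot2^{j-2}$ if $C(v_j)=1$. Thus always $\kappa<2^{j+1}$.
\item Let $c,m\ge1$ and $\Phi=\sum_{0<i<m}2^iC(v_i)<c2^m$. By spending exactly
$c2^m-\Phi$ pebbles from $v_0$, we can empty $v_1,\dots,v_{m-1}$ and add exactly
$c$ pebbles to $v_m$. We call this \emph{pulling} $c$ pebbles to $v_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), iterate $F(x)=2x-3$; the pebble on $v_j$ contributes $2^j$ to the sum,
and every other pebble contributes at least one. For (2), take the least $i$
with $x_i\ge2$. Iterating from $F(x_i)\ge0$ gives $\kappa\le3(2^{i-1}-1)$, and
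$i<j$ if $C(v_j)=1$. For (3), take $i=1,\dots,m$ in turn and make
$2^{-i}\bigl(c2^m-\sum_{i\le p<m}2^pC(v_p)\bigr)$ moves $v_{i-1}\to v_i$.
\end{proof}

\subsection{The stacking obstruction}

\begin{proposition}\label{prop:cyclelower}
Let $k\ge3$. The configuration with $5A/2-6$ pebbles on $t$ and one pebble on
each of $l_k$ and $r_{k-1}$ is not stackable.
\end{proposition}
\begin{proof}
Its weight is $4A-6$. Suppose that it is reduced to $f\ge1$ pebbles on a vertex
$z$ of depth $m$, using $h$ crossings. If $\Lambda$ is the weight lost in inward
moves, then
\begin{equation}\label{eq:balance}
 4A-6=f2^m+hA+\Lambda,\qquad\text{so}\qquad f2^m\equiv(1-h)A\pmod3 .
\end{equation}
Following a pebble, and then each pebble produced from it, traces a walk of
moves ending at $z$. The walk from $l_k$ shows that $\Lambda\ge3(A-2^m)$.

If $h\ge1$, this gives $(3-f)2^m\ge(h-1)A+6$. Thus either $h=1$ and $f\le2$, or
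$h=2$ and $(f,m)=(1,k)$. Both possibilities violate the congruence.

Now let $h=0$. The walks from $l_k$ and $r_{k-1}$ together give
$\Lambda\ge3(A-2^m)+3(A/2-1)$, whichever arm contains $z$. Hence
$(3-f)2^m\ge A/2+3$, so $(f,m)$ is $(1,k-1)$, $(2,k)$ or $(1,k)$. The congruence
leaves only $(1,k)$. If $z=r_k$, the walk from $l_k$ gives $\Lambda\ge3A-3$.
If $z=l_k$, this vertex starts and ends with one pebble and receives the last
move, so it makes an inward move. Then $\Lambda\ge3A/2+3(A/2-1)=3A-3$ again.
This contradicts~\eqref{eq:balance}.
\end{proof}

\subsection{Plans}\label{sec:plans}
Suppose that $W$ is an interval around $t$ of depth at most $k/2$ on each side,
and that every vertex outside $W$ has at most one pebble. We apply
Lemma~\ref{lem:arm} to the paths leading outward from the ends of $W$. An
operation from an end of depth $d$ has \emph{price} $a$ if $aA2^{-d}$ pebbles
there suffice for it. Fetching from depth $j$ has price $2^{j+1-k}$, and pulling
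$c$ pebbles to depth $k$ has price $c$. A plan has price $(a,b)$ if its left and
right operations have prices $a$ and $b$.

Write $(p,p')=(C(l_k),C(r_k))$, and assume by symmetry that $p\ge p'$. The
following \emph{stacking plans} empty everything outside $W$.
\begin{itemize}
\item For $(0,0)$, fetch both arms, at price $(1,1)$.
\item For $(1,1)$, pull a pebble to $l_k$, move $l_k\to r_k\to r_{k-1}$, and
fetch the right arm. The price is $(1,1)$.
\item For $(1,0)$, let $j$ be the greatest occupied depth outside $W$ on the
right. Put $\gamma=2^{j-k}$, or $\gamma=0$ if there is none. We may fetch both
arms, at price $(2,2\gamma)$. Alternatively, pull a pebble to $l_k$, cross, and
fetch the right arm. By Lemma~\ref{lem:arm}(1), this has price $(1,2-\gamma)$.
\end{itemize}

The \emph{clearing plans} depend also on the class $c$. For $(0,0)$ with
$c\ne0$, and for $(1,1)$ with $c\ne1$, the stacking plan of price $(1,1)$ ends
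in a nonzero class. The other cases are listed below. An entry F means that the
interior of that arm is fetched, and a number means that this many pebbles are
pulled to depth $k$.
\[
\begin{array}{c|c|c|c}
 (p,p')&c&\text{operations}&\text{price}\\ \hline
 (1,0)&0&(1,1)&(1,1)\\
 (1,0)&2&(1,\mathrm F)&(1,1)\\
 (0,0)&0&(2,1)\text{ or }(1,2)&(2,1)\text{ or }(1,2)\\
 (1,1)&1&(2,\mathrm F)\text{ or }(\mathrm F,2)&(2,1)\text{ or }(1,2)\\
 (1,0)&1&(2,1)\text{ or }(\mathrm F,3)&(2,1)\text{ or }(1,3)
\end{array}
\]
Up to symmetry, each row leaves $(2,0)$, $(2,1)$ or $(3,1)$ on the edge
$l_kr_k$. These pairs can be cleared by crossings, and in each row the pair has
class $c$.

It remains to empty $W$. Do a pull last, and just before it stack the other
pebbles of $W$ on the end from which it starts. This is possible if $W=\{t\}$,
or if two pebbles have been set aside on each vertex of $W$. No crossing has
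been made, so comparing classes shows that the surplus on that end is a multiple
of three. Discard it, and then pull.

\subsection{Configurations without a dominant pile}
For stacking we take $\mu=5/2$ and $\mass C=\mu A-3$. For clearing we take
$\mu=3$ and $\mass C=\mu A-2$.

\begin{proposition}\label{prop:spread}
Let $k$ be large, and suppose that no vertex has more than $(\mu-0.1)A$ pebbles.
Then $C$ is stackable if $\mu=5/2$, and clearable if $\mu=3$.
\end{proposition}
\begin{proof}
\emph{Preparation.} A largest pile, say on $t_0$, has at least $A/k$ pebbles.
Let $W$ be the set of vertices within distance $k/4$ of $t_0$. A pile of
$2^{\rho+3}$ pebbles can put two pebbles on every vertex within distance $\rho$.
So $t_0$ can do this for $\rho=k-\log_2k-4$.

Suppose that some $u\notin W$ has at least $2^{7k/8}$ pebbles. The three
distances among any three vertices sum to at most $2k+1$. Hence each vertex not
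served by $t_0$ is within distance $3k/4+\log_2k+5$ of $u$, and can be served by
$u$. Theorem~\ref{thm:two} then applies.

We may therefore assume that only $o(A)$ pebbles lie outside $W$. Make $o(A)$
moves to leave at most one pebble on each vertex outside $W$. Use $o(A)$ pebbles
from $t_0$ to set aside two pebbles on each vertex of $W$. Call the other
pebbles in $W$ \emph{spare}, and choose as centre a median $t$ of the spare
pebbles along $W$. Let $xA$, $lA$ and $rA$ be the numbers of spare pebbles on
$t$, to its left and to its right. Up to errors $o(1)$, which we suppress,
\[
 x+l+r=\mu,\qquad l,r\le\mu/2,\qquad x\le\mu-0.1 .
\]

\emph{Affordable prices.} A spare pebble of depth $i$ has \emph{value} $2^i/A$
for its own side and $2^{-i}/A$ for the other side. A price $(a,b)$ is
\emph{affordable} if the spare pebbles can be split into a share of left value
at least $a+0.02$ and a share of right value at least $b+0.02$. Send these
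shares along $W$ to its ends. Rounding loses at most $|W|$ pebbles at each end,
which is $o(1)$ in value. So a plan of affordable price can be carried out
without using the pebbles set aside. By Theorem~\ref{thm:two} and
Section~\ref{sec:plans}, it suffices to find an affordable plan.

Let $L\ge2l$ and $R\ge2r$ be the values of the left and right spare pebbles for
their own sides. Then
\begin{equation}\label{eq:supply}
\begin{gathered}
 x+L\ge\max\{\mu/2,\ \mu+l-r\},\qquad x+R\ge\max\{\mu/2,\ \mu+r-l\},\\
 x+L+R\ge\mu+0.1 .
\end{gathered}
\end{equation}
By splitting the pile on $t$, we see that $(a,b)$ is affordable whenever
\begin{equation}\label{eq:afford}
 x+L\ge a+0.05,\qquad x+R\ge b+0.05,\qquad x+L+R\ge a+b+0.05 .
\end{equation}
This leaves room for the suppressed errors.

The price $(1,1)$ is always affordable. If $\mu=3$, then $(2,1)$ is affordable
when $l\ge r$, and $(1,2)$ when $r\ge l$. Next let $\mu=5/2$ and $\gamma=1/2$.
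If $l-r\le0.9$, then $x+R\ge1.6$ and $(1,3/2)$ is affordable. Otherwise
$l>0.9$, so $x+L$ and $x+L+R$ are at least $3.4$, and $(2,1)$ is affordable.

Two cases remain. For $\mu=5/2$ and $\gamma\le1/4$, we need $(2,2\gamma)$ or
$(1,2-\gamma)$. For $\mu=3$, we need $(2,1)$ or $(1,3)$; here put $\gamma=0$.
In both cases the second price is $(1,2\mu-3-\gamma)$.

If $x+L\ge2.05$, the first price satisfies~\eqref{eq:afford}. Assume otherwise.
Then $r-l>\mu-2.05$, so $x+R>2\mu-2.05$. The second price now
satisfies~\eqref{eq:afford} unless
\[
 x+L+R<2\mu-1.95-\gamma .
\]
Assume this too, and let $yA$ be the number of spare pebbles on $r_1$. Since
$R\ge4r-2y$ and $x+L\ge\mu-r$, we obtain
\[
 r+2(r-y)+\gamma<\mu-1.95 .
\]
Together with $r>\mu-2.05$, this gives $\gamma<0.1$, $y>\mu-2.1$ and
$x+L>1.95$. Give the left share all spare pebbles on or to the left of $t$,
together with $0.2A$ pebbles from $r_1$. Its value exceeds $2.05$. The remaining
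pebbles on $r_1$ have right value more than $2\mu-4.6$, which is $0.4$ for
$\mu=5/2$ and $1.4$ for $\mu=3$. So the first price is affordable.
\end{proof}

\subsection{Configurations with a dominant pile}
We now take the large pile as centre. Write $\Phi_L,\Phi_R$ for the weights of
the pebbles in the interiors of the arms, and $\kappa_L,\kappa_R$ for the costs
of fetching the arms.

\begin{proposition}\label{prop:domstack}
Let $k$ be large. If $\mass C=5A/2-3$ and $C(t)>2.4A$, then $C$ is stackable.
\end{proposition}
\begin{proof}
Let $(p,p')=(C(l_k),C(r_k))$. We work up to symmetry.

\emph{Case 1: the pair is not $(1,0)$, $(1,1)$ or $(3,0)$.} Crossings can make
both entries even. Indeed, if one is odd and the other is even and positive,
cross from the even one. If both are odd, first cross from an entry which is at
least three. If the pair is $(p,0)$ with $p\ge5$ odd, first cross once. Inward
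moves now empty both vertices, and then $\kappa_L,\kappa_R<A$.

\emph{Case 2: the pair is $(1,1)$ or $(3,0)$.} One crossing turns $(3,0)$ into
$(1,1)$. If $\Phi_L<A$, pull a pebble to $l_k$ at cost at most $A$. If
$\Phi_L\ge A$, outward moves from the interior bring a pebble to $l_k$ at no
cost to $t$, since an interior with at most one pebble on each vertex has weight
less than $A$. In both cases move $l_k\to r_k\to r_{k-1}$. The total cost of
each side, including fetching, is at most $A$.

\emph{Case 3: the pair is $(1,0)$.} Since $\kappa_R<A$, we may assume
$\kappa_L>A$. By Lemma~\ref{lem:arm}, the left arm is tight,
$\kappa_L=2A-3-\Phi_L$, and $\Phi_L<A$.

Suppose first that $r_{k-1}$ is empty. If the right arm is occupied and not
tight, then $\kappa_L+\kappa_R<2A+3A/8<C(t)$. Otherwise Lemma~\ref{lem:arm}(1)
bounds $\kappa_L+\kappa_R$ plus the mass of the two arms by
$(2A-2)+(A/2-2)<\mass C$. Again $C(t)>\kappa_L+\kappa_R$.

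Now let $r_{k-1}$ be occupied. Put $\Phi'=\Phi_R-A/2$ and
$Z=C(t)+\Phi_L+\Phi'$, so that $Z\ge\mass C-2=5A/2-5$. Consider pulling a pebble
to $l_k$, at cost $A-\Phi_L$, and crossing. If the new right arm is not tight,
it costs less than $3A/4$ and we are done. If it is tight, it costs
$2A-3-\Phi_R$, and the centre can pay provided that $Z>5A/2-3$.

We are left with $5A/2-5\le Z\le5A/2-3$. Apart from the pile on $t$ and the
single pebbles on $l_k$ and $r_{k-1}$, there are then at most two pebbles, of
depth one. In particular $\Phi'\le4$.

If $Z=5A/2-3$, fetch the left arm instead. This leaves exactly $A/2-\Phi'$
pebbles on $t$. They pull one pebble to $r_{k-1}$, and the result is a stack.

Otherwise pull and cross as above, leaving $Z-A-\Phi'$ pebbles on $t$. The
number $Z-A$ is $3A/2-5$ or $3A/2-4$, so it is congruent modulo three to $cA/2$
for some $c\in\{1,2\}$. Discard $Z-A-cA/2$ pebbles and use the rest to pull $c$
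pebbles to $r_{k-1}$. Only $(2,1)$ or $(3,1)$ remains, on the edge $r_{k-1}r_k$,
and both are stackable.
\end{proof}

\begin{proposition}\label{prop:domclear}
Let $k$ be large. If $\mass C=3A-2$ and $C(t)>2.9A$, then $C$ is clearable.
\end{proposition}
\begin{proof}
Put $Z=C(t)+\Phi_L+\Phi_R$. Make outward moves from depths $1,\dots,k-2$ until
those vertices have at most one pebble each. This preserves $Z$.

If an arm now has at least two pebbles on a vertex of depth $k-1$ or $k$, treat
it as follows. Move inward from depth $k$ as long as possible. Then move back
and forth between depths $k-1$ and $k-2$ as long as possible. A pebble survives
at one of these two depths, so afterwards $Z>2.9A+A/4>3A$. If no arm needs this
treatment, then $Z\ge\mass C-p-p'$, with equality only when both interiors are
empty.

The clearing plans now apply with $W=\{t\}$, and those of price $(1,1)$ can be
paid for. For $(p,p')=(1,1)$ and $c=1$, assume by symmetry that
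$\Phi_L\ge\Phi_R$ and use $(2,\mathrm F)$. By Lemma~\ref{lem:arm}, fetching the
right interior costs at most $\min\{A,2\Phi_R\}\le A/2+\Phi_R$. The pull costs
$2A-\Phi_L$, so the total is at most $5A/2$.

In the two remaining cases, $(0,0)$ with $c=0$ and $(1,0)$ with $c=1$, the
number $Z$ is divisible by three. The operations $(2,1)$ cost
$3A-\Phi_L-\Phi_R$, so they are possible if $Z\ge3A$. Otherwise $Z=3A-3$, and
the only pebble off the centre is on $l_k$. Fetching it costs $2A-3$ and
produces a stack of class $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Propositions~\ref{prop:spread}, \ref{prop:domstack} and~\ref{prop:domclear} give
both upper bounds. The bound $\clear(C_{2k+1})\ge3A-2$ is
\cite[Corollary~6.3]{cs}. Proposition~\ref{prop:cyclelower} gives a nonstackable
configuration of mass $5A/2-4$. Making moves from it gives nonstackable
configurations of every smaller mass down to $2k+1$, and
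Proposition~\ref{prop:lower} covers the remaining masses. Hence
$\stack(C_{2k+1})\ge5A/2-3$.
\end{proof}

\section{Scope of the results}
No proof above relies on computation. Theorem~\ref{thm:main} establishes the
Almost Stacked Hypothesis only up to a logarithmic factor.
Proposition~\ref{prop:sharp} shows that this factor is necessary for the
estimator $n+\beta$, but we do not know whether
$\stack(G)=O(\stack_\as(G))$ in general. For odd cycles, the stacking lower
bound holds for all $k\ge3$, while both upper bounds are proved only for large
$k$.

\end{document}
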